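\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gn}{\mathfrak n}
\newcommand{\p}{\partial}
\newcommand{\ox}{\otimes}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{Res}
\newcommand{\pf}[1]{\vskip1mm\noindent\underline{\em #1}:\ }
\newcommand{\epf}{\ $\blacksquare$\vskip2mm}

\begin{document}

\begin{center}
{\LARGE Associative Yang-Baxter equation: unitarity,}\\[3mm]
{\LARGE IRF-Vertex reduction and classification of $R$-matrices}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sechin and Zotov showed that the elliptic Arutyunov-Chekhov-Frolov $R$-matrix
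solves the associative Yang-Baxter equation with shifted spectral parameters,
obeys a cubic identity, and is a gauge transform of the Baxter-Belavin
$R$-matrix. We describe all solutions with the standard poles, both for this
equation and for the general four-parameter equation that contains it. Each
solution is gauge equivalent to a non-dynamical $R$-matrix depending only on
differences. Each is automatically unitary and satisfies the cubic identity,
the quantum Yang-Baxter equation and the higher order identities. For
non-dynamical solutions this removes the additional hypothesis from a theorem
of Polishchuk. We also describe all rational solutions, in terms of matrix
subalgebras with a cyclic cocycle. Together with the known elliptic and
trigonometric lists this accounts for all strongly nondegenerate
skew-symmetric solutions of the four-parameter equation. Finally, we show that
for unitary skew-symmetric $R$-matrices the cubic identity implies the
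quadratic one, which answers a question of Sechin and Zotov.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and summary}

We recall three forms of the associative Yang-Baxter equation (AYBE) and what
is known about them. The results are stated in Section \ref{summary}.

Throughout, $N\geq 2$, $A={\rm Mat}(N,\mC)$, $P=\sum E_{ij}\ox E_{ji}$,
$z_{ab}=z_a-z_b$, and $\tr_a$ is the trace over the $a$-th tensor factor.
Scalar matrices are identified with numbers. A {\em Weierstrass function} is
the solution $\wp(z)=z^{-2}+O(z^2)$ of $\wp'^2=4\wp^3-g_2\wp-g_3$ for
arbitrary $g_2,g_3\in\mC$. It is elliptic, trigonometric or equal to $z^{-2}$.
The odd primitive of $-\wp$ is denoted by $\zeta$.

\subsection{Brief review}

\noindent{\bf Non-dynamical $R$-matrices.} The AYBE \cite{Ag,P1} for an
$A\ox A$-valued function $R^\hbar(z)$ reads
\begin{equation}\label{aybe}
R^\hbar_{12}R^\eta_{23}=R^\eta_{13}R^{\hbar-\eta}_{12}
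+R^{\eta-\hbar}_{23}R^\hbar_{13}\,,\qquad R^\hbar_{ab}=R^\hbar_{ab}(z_{ab})\,.
\end{equation}
Consider solutions with singular part $1/\hbar+P/z$. Polishchuk
\cite[Theorem 1.4]{P2} proved that such a solution satisfies the quantum
Yang-Baxter equation if and only if $R^\hbar_{12}(z)R^\hbar_{21}(-z)$ is
scalar. He established this property when the associated classical
${\rm sl}_N$ $r$-matrix has a period or has no infinitesimal symmetries. In
applications to integrable systems unitarity is usually imposed as a separate
condition.

The elliptic and trigonometric solutions were classified in \cite{P1,Sch,P2}.
Families of rational solutions are known \cite{BK,AZ}, but their
classification is recorded as open in \cite{MMZ}. Rational solutions of the
classical Yang-Baxter equation for ${\rm sl}_N$ were described by Stolin
\cite{St}. Abedin \cite{Ab} carried Stolin's description over to the
associative equation without the Planck constant.

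\vskip2mm
\noindent{\bf Semi-dynamical $R$-matrices.} The elliptic $R$-matrix
$R^\hbar(z_1,z_2)$ of Arutyunov, Chekhov and Frolov (ACF) \cite{ACF} is not a
function of $z_1-z_2$. The main theorem of Sechin and Zotov \cite{SZ} states
that it satisfies the shifted AYBE
\begin{equation}\label{shift}
\begin{array}{c}
R^\hbar_{12}(z_1+\eta,z_2+\eta)R^\eta_{23}(z_2+\hbar,z_3+\hbar)=
R^\eta_{13}(z_1+\hbar,z_3+\hbar)R^{\hbar-\eta}_{12}(z_1+\eta,z_2+\eta)\\[2mm]
+\,R^{\eta-\hbar}_{23}(z_2+\hbar,z_3+\hbar)R^\hbar_{13}(z_1+\eta,z_3+\eta)
\end{array}
\end{equation}
and the cubic identity
\begin{equation}\label{cubic}
\begin{array}{c}
R^\eta_{12}(z_1,z_2)R^\hbar_{13}(z_1-\hbar,z_3-\hbar)R^\eta_{23}(z_2,z_3)\\[2mm]
-\,R^\hbar_{23}(z_2-\hbar,z_3-\hbar)R^\eta_{13}(z_1,z_3)
R^\hbar_{12}(z_1-\hbar,z_2-\hbar)\\[2mm]
=(\wp(\eta)-\wp(\hbar))\,R^{\hbar+\eta}_{13}(z_1-\hbar,z_3-\hbar)\,.
\end{array}
\end{equation}
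At $\eta=\hbar$ this is the semi-dynamical quantum Yang-Baxter equation. They
also proved an IRF-Vertex relation, predicted in \cite{AR}, between the ACF
and Baxter-Belavin matrices. Their proofs use the explicit elliptic formulas
and the known unitarity of the ACF matrix. They left open whether the cubic
identity implies the quadratic one, even in the non-dynamical case.

\vskip2mm
\noindent{\bf The four-parameter equation.} Both (\ref{aybe}) and
(\ref{shift}) are special cases of Polishchuk's general AYBE \cite{P1} for a
function $R(s,t;x,y)$:
\begin{equation}\label{gen}
R_{12}(s_1,s_2)R_{23}(s_1,s_3)=R_{13}(s_1,s_3)R_{12}(s_3,s_2)
+R_{23}(s_2,s_3)R_{13}(s_1,s_2)\,,
\end{equation}
where $R_{ab}(s,t)=R_{ab}(s,t;x_a,x_b)$. Indeed, put
\begin{equation}\label{dict}
R(s,t;x,y)=R^{s-t}(x+t,y+t)\,.
\end{equation}
Then (\ref{gen}) becomes (\ref{shift}) with $\hbar=s_1-s_2$, $\eta=s_1-s_3$,
$z_a=x_a+s_2+s_3-s_1$. For functions of $z_1-z_2$, (\ref{shift}) is
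(\ref{aybe}). Equation (\ref{gen}) is preserved by the gauge transformations
\begin{equation}\label{gauge}
R^\Phi(s,t;x,y)=\Phi_1(s,x)\,\Phi_2(t,y)\,R(s,t;x,y)\,
\Phi_1^{-1}(t,x)\,\Phi_2^{-1}(s,y)
\end{equation}
with holomorphic $\Phi(s,x)\in{\rm GL}(N,\mC)$. Its formal solutions with
standard poles correspond to cyclic $A_\infty$-structures \cite{LP} and come
from noncommutative orders over curves \cite{P3}. The problem of classifying
the solutions is posed in \cite{LP}.

\subsection{Summary}\label{summary}

We call a solution of (\ref{gen}) {\em regular} if near some point
$(s_0,s_0;x_0,x_0)$
\begin{equation}\label{reg}
R(s,t;x,y)=\frac{1}{s-t}+\frac{P}{x-y}+\hbox{holomorphic}\,.
\end{equation}
We work with germs at this point and move it to the origin. Regularity is
gauge invariant. A solution of (\ref{aybe}) or (\ref{shift}) is regular if
(\ref{dict}) is. The ACF and Baxter-Belavin matrices are regular. Neither
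skew-symmetry nor unitarity is part of the definition.

\begin{theor}\label{th1}
Every regular solution of (\ref{gen}) is skew-symmetric and unitary:
\begin{gather}
R_{12}(s,t)=-R_{21}(t,s)\,,\label{skew}\\
R_{12}(s,t)R_{21}(s,t)=\wp(s-t)-\wp(x_1-x_2)\label{unit}
\end{gather}
for some Weierstrass function $\wp$. It is gauge equivalent to a solution
$R^\hbar(z)$ of (\ref{aybe}), where $\hbar=s-t$ and $z=x-y$, such that
\begin{equation}\label{normal}
\tr_2R^\hbar(z)=\frac N\hbar+\zeta(z)+O(\hbar)\,,\qquad
\tr_2\big(R^\hbar(z)P\big)=\frac Nz+\zeta(\hbar)+O(z)\,.
\end{equation}
This normal form is unique up to conjugation by $C\ox C$ with constant
$C\in{\rm GL}(N,\mC)$.
\end{theor}

The proof occupies Sections \ref{sect2} and \ref{sect3}. It allows us to
extend the results of \cite{SZ} from the ACF matrix to all regular solutions.

\begin{theor}\label{th2}
The regular solutions of (\ref{shift}) are exactly the functions
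\begin{equation}\label{irf}
R^\hbar_{12}(z_1,z_2)=g_1^{-1}(z_1+\hbar)\,g_2^{-1}(z_2)\,
V^\hbar_{12}(z_1-z_2)\,g_1(z_1)\,g_2(z_2+\hbar)\,,
\end{equation}
where $V$ is a regular solution of (\ref{aybe}) and
$g(z)\in{\rm GL}(N,\mC)$ is holomorphic. Each of them satisfies the cubic
identity (\ref{cubic}). For $n\geq3$ and $1\leq a\leq n$ it also satisfies
\begin{equation}\label{higher}
\sum R^\hbar_{ai_1}R^\hbar_{i_1i_2}\cdots R^\hbar_{i_{n-1}a}
=(-1)^n\wp^{(n-2)}(\hbar)\,,\qquad R^\hbar_{ij}=R^\hbar_{ij}(z_i,z_j)\,,
\end{equation}
where the sum is over all orderings of $\{1,\dots,n\}\setminus\{a\}$.
\end{theor}

In particular, every regular solution of (\ref{aybe}) satisfies the quantum
Yang-Baxter equation, with no assumption on periods or symmetries. The next
theorem answers the question raised in \cite{SZ}.

\begin{theor}\label{th3}
Let $R^\hbar(z_1,z_2)$ be a meromorphic function for which (\ref{dict})
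satisfies (\ref{skew}) and (\ref{unit}). Then (\ref{cubic}) is equivalent to
(\ref{shift}). This includes the non-dynamical case.
\end{theor}

Theorems \ref{th2} and \ref{th3} are proved in Section \ref{sect4}.

To list the solutions we need some notation. For $0\leq k<N$ let
$d(x)={\rm diag}(x\,1_k,1_{N-k})$. Let $\gp\subset A$ be the algebra of block
upper triangular matrices with diagonal blocks of sizes $k$ and $N-k$. A
triple $(k,L,B)$ is {\em admissible} if
\begin{itemize}
\item $L\subset A$ is an associative subalgebra with $1\in L$ and $L+\gp=A$;
\item $B$ is a skew-symmetric bilinear form on $L$ such that
\begin{equation}\label{cocycle}
B(l_1l_2,l_3)+B(l_2l_3,l_1)+B(l_3l_1,l_2)=0\,;
\end{equation}
\item the kernel of the restriction of $B$ to $L\cap\gp$ is $\mC1$.
\end{itemize}
Let $U_\hbar$ be the space of rational $A$-valued functions $w(x)$ such that,
as $x\to\infty$,
\begin{equation}\label{U}
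d^{-1}w\,d=l+\frac mx+O(x^{-2})\,,\quad l\in L\,,\quad
\tr(ml')=B(l,l')+\frac\hbar N\tr(ll')\ \ \hbox{for all }l'\in L\,.
\end{equation}
Define $\mR(\hbar;x,y)\in A\ox A$ by requiring that for all $\xi\in A$
\begin{equation}\label{ratR}
\tr_2\big(\mR(\hbar;x,y)\,\xi_2\big)
=\frac{\xi}{x-y}+(\hbox{polynomial in }x)\ \in\ U_\hbar\,.
\end{equation}
For each $\xi$ this is a system of $N^2$ linear equations in $N^2$ unknowns.
The triple $(0,\mC1,0)$ gives Yang's matrix $1/\hbar+P/(x-y)$.

\begin{theor}\label{th4}
(i) For every admissible triple and small $\hbar\neq0$, condition
(\ref{ratR}) determines a unique $\mR$. The function $\mR(s-t;x,y)$ is a
regular solution of (\ref{gen}) with $\wp(z)=z^{-2}$.

\noindent(ii) Every regular solution with $\wp(z)=z^{-2}$ is gauge equivalent
to one of these. Its normal form is $1/\hbar+P/z$ plus a polynomial in $\hbar$
and $z$.

\noindent(iii) Every other regular solution is gauge equivalent to
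$cV^{c\hbar}(cz)$, where $c\neq0$ and $V$ is an elliptic matrix (\ref{ell}) or
a trigonometric matrix (\ref{trig}).
\end{theor}

See Section \ref{sect5}. Part (iii) combines Theorem \ref{th1} with the known
results quoted in the Appendix.

The condition on the poles can be replaced by an intrinsic one. A tensor in
$A\ox A$ is nondegenerate if it has rank $N^2$. Following \cite{LP}, $R$ is
{\em strongly nondegenerate} if $R$ and $RP$ are nondegenerate at a generic
point. Regular solutions have this property because $P$ is nondegenerate. The
converse is proved in the Appendix.

\begin{prop}\label{pr1}
Let $D,D'$ be discs and let $R$ be a strongly nondegenerate meromorphic
solution of (\ref{gen}) and (\ref{skew}) on $D^2\times D'^2$. Near a generic
point $(s_0,s_0;x_0,x_0)$ we have
$R=\alpha(t)/(s-t)+\beta(y)P/(x-y)+{}$holomorphic, with nonvanishing scalar
functions $\alpha,\beta$. Hence $R$ is regular in the coordinates
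$\int ds/\alpha(s)$ and $\int dx/\beta(x)$.
\end{prop}

Thus Theorem \ref{th4} describes all strongly nondegenerate skew-symmetric
solutions of (\ref{gen}) near a generic point. Nondegeneracy of $R$ alone is
not enough for Theorem \ref{th1}: the Burban-Henrich solution \cite{BH} is
nondegenerate and skew-symmetric but not unitary, see \cite{SZ}.

As in Stolin's theory, we do not claim that different triples give
inequivalent solutions. Equivalence is decided by comparing normal forms. The
search for a quadratic equation for Felder's dynamical $R$-matrix, also
discussed in \cite{SZ}, is not addressed here.

\section{Partial traces of the classical $r$-matrix}\label{sect2}

In this section $R$ is a regular solution of (\ref{gen}).

\vskip2mm
\noindent{\bf Skew-symmetry and duality.} The residue of (\ref{gen}) at
$x_1=x_3$ is
$$0=P_{13}R_{12}(s_3,s_2;x_1,x_2)+R_{23}(s_2,s_3;x_2,x_1)P_{13}\,,$$
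which is (\ref{skew}). Interchange the labels $2$ and $3$ in (\ref{gen}), in
the spaces and in all variables. Given (\ref{skew}), we obtain the equivalent
equation
\begin{equation}\label{gen2}
R_{12}(s_1,s_2)R_{13}(s_2,s_3)=R_{13}(s_1,s_3)R_{32}(s_1,s_2)
+R_{23}(s_2,s_3)R_{12}(s_1,s_3)\,.
\end{equation}
As in \cite{LP}, define the dual function
\begin{equation}\label{dual}
R^\vee(s,t;x,y)=R(x,y;s,t)\,P\,.
\end{equation}
It satisfies (\ref{reg}) and (\ref{skew}). Write (\ref{gen}) for $R^\vee$ and
move the permutations to the right. Since
$P_{12}P_{23}=P_{13}P_{12}=P_{23}P_{13}$, the result is (\ref{gen2}) for $R$.
So $R^\vee$ is a regular solution. Duality commutes with (\ref{gauge}) if the
two arguments of $\Phi$ are interchanged.

\vskip2mm
\noindent{\bf Translations of $s$ and $t$.} Write
$$R(s,t;x,y)=\frac1{s-t}+r(t;x,y)+O(s-t)\,,\qquad
a(t;x,y)=\tr_2\,r(t;x,y)\,.$$
Then $r-P/(x-y)$ is holomorphic and $r_{21}=-r_{12}$. Let $s_3\to s_2$ in
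(\ref{gen}) and $s_1\to s_2$ in (\ref{gen2}). With $R_{ab}=R_{ab}(s,t)$ we get
\begin{align}
R_{12}R_{23}&=\p_tR_{13}+R_{13}\,r_{12}(t)+r_{23}(t)R_{13}\,,\label{d1}\\
R_{23}R_{12}&=-\p_sR_{13}+r_{12}(s)R_{13}-R_{13}\,r_{32}(s)\,.\label{d2}
\end{align}
The left sides have the same trace over the second space. Hence for
$R=R(s,t;x,y)$ and any $v$
\begin{equation}\label{transl}
N(\p_s+\p_t)R=\big(a_1(s;x,v)+a_2(t;y,v)\big)R
-R\big(a_1(t;x,v)+a_2(s;y,v)\big)\,.
\end{equation}
Expanding (\ref{gauge}) at $s=t$ gives, with $\Phi=\Phi(s,x)$,
\begin{equation}\label{aphi}
a^\Phi(s;x,v)=\Phi\,a(s;x,v)\,\Phi^{-1}+N\,\p_s\Phi\,\Phi^{-1}
-\tr\big(\p_s\Phi\,\Phi^{-1}\big)(s,v)\,.
\end{equation}

\begin{lemma}\label{l1}
There is a gauge in which $R$ depends on $s,t$ only through $\hbar=s-t$ and
$a(s;x,0)$ is scalar.
\end{lemma}
\pf{Proof} The function $a^0(s,x)=a(s;x,0)-1/x$ is holomorphic. It may replace
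$a(s;x,0)$ in (\ref{transl}), because the subtracted scalars cancel. Solve
$N\p_s\Phi=-\Phi a^0$ with $\Phi(0,x)=1$. Then (\ref{transl}) gives
$(\p_s+\p_t)R^\Phi=0$, and (\ref{aphi}) gives the second claim.\epf

This is an associative counterpart of the Belavin-Drinfeld reduction to
difference form \cite{BD2}. See also \cite{BK} for solutions of geometric
origin. By duality, there is another gauge in which $R$ depends on $x,y$ only
through $x-y$. The difficulty is to find one gauge with both properties.
Lemma \ref{l3} below is the key to this.

\vskip2mm
\noindent{\bf The algebra of a solution.} Suppose that
$R=1/\hbar+r(x,y)+\hbar\rho(x,y)+\dots$ depends on $s,t$ only through $\hbar$.
The coefficient $\rho$ is holomorphic and $\rho_{21}=\rho_{12}$. Put
$s_1-s_2=s_2-s_3=\hbar$ in (\ref{gen2}). The term of order $\hbar^0$ is
\begin{equation}\label{class}
r_{12}r_{13}=r_{23}r_{12}-r_{13}r_{23}+\rho_{12}+\rho_{13}+\rho_{23}\,.
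\end{equation}
Let $\mO$ and $K$ be the holomorphic and meromorphic germs at $0\in\mC$, and
let $A(\mO)\subset A(K)$ be the matrix algebras over them. For a linear
functional $\lambda$ on $A(\mO)$ that depends on finitely many Taylor
coefficients, set
$$w_\lambda(x)=({\rm id}\ox\lambda)\,r(x,\cdot)\in A(K)\,.$$
For $\lambda(f)=\tr(f^{(j)}(0)\xi)$ the principal part of $w_\lambda$ is
$j!\,\xi x^{-j-1}$. So each principal part occurs for exactly one $\lambda$,
and $\lambda(1)=\res\tr w_\lambda$. Define
\begin{equation}\label{W}
W=\mC1\oplus\{w_\lambda:\ \lambda(1)=0\}\subset A(K)\,.
\end{equation}
The principal parts of elements of $W$ are exactly those with traceless
residue, and
\begin{equation}\label{WO}
W\cap A(\mO)=\mC1\,.
\end{equation}
In particular, $W$ spans $A(K)$ over $K$. Similar spaces appear in
\cite{St,P3,Ab}.

\begin{lemma}\label{l2}
$W$ is closed under multiplication.
\end{lemma}
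\pf{Proof} Let $\lambda(1)=\mu(1)=0$. For $f\in A(\mO)$ the expression
$r_{23}f_2(x_2)-f_3(x_3)r_{23}$ has no pole at $x_2=x_3$. Let $\nu(f)$ be the
value of $\lambda\ox\mu$ on it. Then $\nu$ depends on finitely many Taylor
coefficients, and $\nu(1)=0$. Apply $\lambda\ox\mu$ to the spaces $2,3$ in
(\ref{class}). The terms $\rho_{12}$ and $\rho_{13}$ drop out, leaving
$w_\lambda w_\mu=w_\nu+(\lambda\ox\mu)(\rho)\,1$.\epf

\begin{lemma}\label{l3}
For every regular solution, the traceless part of $a(s;x,v)$ does not depend
on $v$.
\end{lemma}
\pf{Proof} By (\ref{aphi}) the statement is gauge invariant, so we use the
gauge of Lemma \ref{l1}. We first show that {\em if $w\in W$ and $\tr w$ is
holomorphic, then $\tr w$ is constant.}

The tool is Razmyslov's trace argument for the Capelli polynomial, familiar
from the theory of polynomial identities \cite{Ro}. Put $n=N^2$ and
$$c(X;Y)=\sum_{\sigma\in S_n}{\rm sgn}(\sigma)\,
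Y_0X_{\sigma(1)}Y_1X_{\sigma(2)}\cdots X_{\sigma(n)}Y_n\,.$$
Let $X_p=E_{i_pj_p}$ run through all matrix units, and take $Y_0=E_{1i_1}$,
$Y_p=E_{j_pi_{p+1}}$, $Y_n=E_{j_n1}$. Only $\sigma={\rm id}$ contributes, so
$c=E_{11}\neq0$. Since $c$ is $K$-multilinear and $W$ spans $A(K)$, the
$\mC$-span $I$ of the values of $c$ on $W$ is nonzero. By Lemma \ref{l2},
$I\subset W$.

The polynomial $c$ is alternating in $n$ vectors of the $n$-dimensional space
$A(K)$. Left multiplication by $w$ has trace $N\tr w$ on this space. Therefore
$$\sum_{p=1}^nc(X_1,\dots,wX_p,\dots,X_n;Y)=N\tr(w)\,c(X;Y)\,,$$
and $\tr(w)I\subset I$ for all $w\in W$. Suppose that $h=\tr w$ is holomorphic
and nonconstant, and take $0\neq w'\in I$. For large $j$ the element
$(h-h(0))^jw'\in W$ is nonzero, holomorphic and vanishes at $x=0$. This
contradicts (\ref{WO}), and the claim follows.

Now let $\tr\xi=0$. The function $H(x,y)=\tr(r(x,y)\xi_2)$ is holomorphic. Each
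$\p_y^jH(x,0)$ is the trace of an element of $W$, hence constant. So $H$ does
not depend on $x$. By skew-symmetry $H(x,y)=-\tr(a(s;y,x)\xi)$.\epf

\section{Normal form and unitarity}\label{sect3}

\pf{Proof of Theorem \ref{th1}} Skew-symmetry was proved in Section
\ref{sect2}.

{\em Step 1: difference form.} Choose the gauge of Lemma \ref{l1}. By Lemma
\ref{l3}, $a$ is scalar. Let $a^\vee(x;s,v)$ be the corresponding partial
trace for $R^\vee$. It depends only on $x$ and $s-v$. By Lemma \ref{l3} for
$R^\vee$, its traceless part is a holomorphic function $b(x)$ of $x$ alone.
Apply the gauge transformation $\Phi(x)$ with $N\Phi'=-\Phi b$. It preserves
$a$ and the dependence on $s-t$. By the dual of (\ref{aphi}), it turns
$a^\vee$ into a scalar $\sigma(x,s-v)$.

The dual of (\ref{transl}) now reads
$$N(\p_x+\p_y)R=\big(\delta(s-v)-\delta(t-v)\big)R\,,\qquad
\delta(u)=\sigma(x,u)-\sigma(y,u)\,.$$
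The left side does not involve $v$, so $\delta$ is affine in $u$. The factor on
the right is therefore $\hbar(\sigma_1(x)-\sigma_1(y))$, where $\sigma_1(x)$ is
the coefficient of $u$ in $\sigma(x,u)$. Let $N\theta'=-\sigma_1$. The scalar
gauge transformation $e^{s\theta(x)}$ multiplies $R$ by
$e^{\hbar(\theta(x)-\theta(y))}$ and removes this factor.

We have reached a solution $R^\hbar(z)$ of (\ref{aybe}) with
$$\tr_2R^\hbar(z)=\frac N\hbar+G(z)+O(\hbar)\,,\qquad
\tr_2\big(R^\hbar(z)P\big)=\frac Nz+F(\hbar)+O(z)\,,$$
where $F$ and $G$ are scalar and have simple poles at $0$ with residue $1$. By
skew-symmetry they are odd, and $\tr_1r(z)=G(z)$. The gauge transformation
$e^{csx}$ adds $Ncz$ to $G$, so we may assume $G(z)=1/z+\gamma z^3+O(z^5)$. Put
$f=-F'$ and $p=-G'$.

{\em Step 2: $R_{12}R_{21}$ is scalar.} This computation follows
\cite[Lemma 1.7]{P2}. Multiply (\ref{d1}) by $P_{13}$ on the right and apply
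$\tr_3$. Since $\p_t=-\p_\hbar$, we get
$$R^\hbar_{12}(z_{12})R^\hbar_{21}(z_{23})=-\p_\hbar\tr_3(R_{13}P_{13})
+\tr_3\Big(R_{13}P_{13}\big(r_{32}(z_{12})-r_{32}(z_{32})\big)\Big)\,.$$
Here $R_{13}P_{13}=1/z_{13}+O(1)$. The limit $z_3\to z_1$ gives
\begin{equation}\label{fp}
R^\hbar_{12}(z)R^\hbar_{21}(-z)=f(\hbar)-p(z)\,.
\end{equation}

{\em Step 3: $p$ is a Weierstrass function.} Set
$$\ell(z)=\p_\hbar\log\det R^\hbar(z)\,,\qquad
q(z)=\big(f(\hbar)-p(z)\big)\big(G(z)-\ell(z)/N\big)\,.$$
Multiply (\ref{d1}) by $R_{31}=(f(\hbar)-p(z_{13}))R_{13}^{-1}$ and take the
full trace:
$$N^{-2}\tr(R_{12}R_{23}R_{31})=q(z_{13})
+\big(f(\hbar)-p(z_{13})\big)\big(G(z_{12})+G(z_{23})+G(z_{31})\big)\,.$$
The left side is invariant under cyclic permutations of $z_1,z_2,z_3$. With
$u=z_{13}$ and $v=z_{21}$ this yields
$$q(u)-q(v)=\big(p(u)-p(v)\big)\big(G(u+v)-G(u)-G(v)\big)\,.$$
At $v=0$ the right side expands as
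$$v^{-3}+\tfrac12p'(u)+\big(\tfrac16p''(u)-p(u)^2-2\gamma\big)v+O(v^2)\,.$$
On the left only the constant term depends on $u$. So $p''-6p^2$ is constant,
and $p=z^{-2}+O(z^2)$ is a Weierstrass function $\wp$. Also
$q(u)=\frac12\wp'(u)+q_0(\hbar)$ for some $q_0$.

{\em Step 4: $f=\wp$.} The determinant of (\ref{fp}) gives
$\ell(z)+\ell(-z)=N^2f'(\hbar)/(f(\hbar)-\wp(z))$. Since $G$ and $\wp'$ are
odd, it follows that $q_0=-Nf'/2$. Thus
\begin{equation}\label{logdet}
\p_\hbar\log\det R^\hbar(z)=NG(z)
+\frac N2\,\frac{Nf'(\hbar)-\wp'(z)}{f(\hbar)-\wp(z)}\,.
\end{equation}
Both $f^{-1/2}$ and $\wp^{-1/2}$ are odd local coordinates at $0$. So there is
a holomorphic function $\omega(z)=z+O(z^3)$ with $f(\omega(z))=\wp(z)$. For
small $z\neq0$ the residue of (\ref{logdet}) at $\hbar=\omega(z)$ is
$\frac N2(N-\omega'(z))$. Residues of a logarithmic derivative are integers, so
$\omega'$ is constant. Hence $\omega(z)=z$, $f=\wp$ and $F=G=\zeta$.

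This proves (\ref{normal}), and (\ref{unit}) for the normal form. A gauge
transformation conjugates $R_{12}(s,t)R_{21}(s,t)$ by
$\Phi_1(s,x_1)\Phi_2(t,x_2)$. So (\ref{unit}) holds in every gauge, with the
same $\wp$.

{\em Step 5: uniqueness.} Let $R$ and $R^\Phi$ both be in normal form. They
have the same $\zeta$. By (\ref{aphi}) and its dual, $\p_s\Phi\,\Phi^{-1}$ and
$\p_x\Phi\,\Phi^{-1}$ are scalar. So $\Phi=e^{\psi(s,x)}C$ with $C=\Phi(0,0)$.
Now (\ref{aphi}) gives $\p_s\psi(s,x)=\p_s\psi(s,v)$. Therefore
\begin{equation}\label{stab}
\Phi(s,x)=e^{\psi_1(s)+\psi_2(x)}\,C\,.
\end{equation}
The scalar factor cancels in (\ref{gauge}).\epf

\section{IRF-Vertex relation, cubic and higher identities}\label{sect4}

\pf{Proof of Theorem \ref{th3}} The passage from the quadratic equation to the
cubic one is known \cite{P2,LOZ,SZ}. We repeat it while keeping track of the
error terms. Let $R(s,t;x,y)$ satisfy (\ref{skew}) and (\ref{unit}). Let
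$\mathcal E_{123}$ be the left side of (\ref{gen}) minus the right side. Let
$\mathcal E_{132}$ be the same expression with the spaces $2,3$ and the points
$x_2,x_3$ interchanged, and with $s_1,s_2,s_3$ unchanged. Then
\begin{equation}\label{EE}
\begin{array}{c}
R_{23}(s_3,s_2)\,\mathcal E_{123}-\mathcal E_{132}\,R_{23}(s_1,s_3)
=R_{12}(s_1,s_3)R_{13}(s_3,s_2)R_{23}(s_1,s_3)\\[2mm]
-\,R_{23}(s_3,s_2)R_{13}(s_1,s_3)R_{12}(s_3,s_2)
-\big(\wp(s_{13})-\wp(s_{32})\big)R_{13}(s_1,s_2)\,.
\end{array}
\end{equation}
Indeed, the two terms $R_{23}(s_3,s_2)R_{12}(s_1,s_2)R_{23}(s_1,s_3)$ cancel by
(\ref{skew}), and two further terms simplify by (\ref{unit}). Under
(\ref{dict}), with $\eta=s_{13}$, $\hbar=s_{32}$ and $z_a=x_a+s_3$, the
vanishing of the right side of (\ref{EE}) is (\ref{cubic}). So (\ref{shift})
implies (\ref{cubic}).

Conversely, suppose that (\ref{EE}) vanishes identically. Using this also with
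the spaces $2,3$ and the points $x_2,x_3$ interchanged, we have
$$R_{23}(s_3,s_2)\,\mathcal E_{123}=\mathcal E_{132}\,R_{23}(s_1,s_3)\,,\qquad
R_{32}(s_3,s_2)\,\mathcal E_{132}=\mathcal E_{123}\,R_{32}(s_1,s_3)\,.$$
Multiply the first relation by $R_{32}(s_3,s_2)$ on the left and use the
second. By (\ref{unit}) we get $(\wp(s_{32})-\wp(s_{13}))\,\mathcal E_{123}=0$.
Hence $\mathcal E_{123}=0$.\epf

\pf{Proof of Theorem \ref{th2}} Under (\ref{dict}), relation (\ref{irf}) says
that $V=R^\Phi$ with $\Phi(s,x)=g(x+s)$. So every function (\ref{irf}) is a
regular solution.

For the converse, let $R$ be a regular solution of (\ref{gen}) that is
invariant under
\begin{equation}\label{kappa}
(s,t;x,y)\mapsto(s+c,t+c;x-\kappa c,y-\kappa c)
\end{equation}
for a fixed $\kappa\neq0$. The functions (\ref{dict}) correspond to $\kappa=1$.
Let $\tilde R=R^\Phi$ be the normal form, and put
$\Phi_c(s,x)=\Phi(s+c,x-\kappa c)$. Both $R$ and $\tilde R$ are invariant under
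(\ref{kappa}), so $\Phi_c\Phi^{-1}$ maps $\tilde R$ to itself. It therefore has
the form (\ref{stab}), with $C\ox C$ commuting with $\tilde R$.
Differentiation at $c=0$ gives
$$(\p_s-\kappa\p_x)\Phi\cdot\Phi^{-1}=X+\chi_1(s)+\chi_2(x)\,,\qquad
[X_1+X_2,\tilde R]=0\,,$$
with a constant matrix $X$ and scalar functions $\chi_1,\chi_2$. We remove
$\chi_1,\chi_2$ by multiplying $\Phi$ by a function of $s$ and a function of
$x$, which does not change $R^\Phi$. Then $\Phi=e^{sX}g(x+\kappa s)$ for some
$g$. The gauge transform of $R$ by $g(x+\kappa s)$ is
$$V=e^{-sX_1-tX_2}\,\tilde R\,e^{tX_1+sX_2}
=e^{-\hbar X_1}\,\tilde R^\hbar(z)\,e^{\hbar X_2}\,.$$
It depends only on differences. This proves (\ref{irf}).

The cubic identity follows from Theorems \ref{th1} and \ref{th3}.

It remains to prove (\ref{higher}). For the Baxter-Belavin matrix these
identities are due to Zotov \cite{Z}. Let $S_n$ be the sum in (\ref{higher}),
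written with the factors $R_{ij}(s,t)$. The terms of $S_{n+1}$ arise from those
of $S_n$ by replacing one factor $R_{ij}$ with $R_{ib}R_{bj}$, where $b=n+1$.
By (\ref{d1}),
$$R_{ib}R_{bj}=\p_tR_{ij}+R_{ij}r_{ib}+r_{bj}R_{ij}\,.$$
For $j\neq a$ the factor $r_{bj}$ commutes with everything to its left. For
$i\neq a$ the factor $r_{ib}$ commutes with everything to its right. The terms
with $r_{ab}$ and $r_{ba}=-r_{ab}$ cancel, since these matrices commute with
all factors except the first and the last. Thus
$$S_{n+1}=\p_tS_n+\sum_{j\leq n,\ j\neq a}[r_{bj},S_n]\,.$$
By (\ref{unit}), $S_2=\wp(s-t)-\wp(x_1-x_2)$ is scalar. Induction gives
$S_n=\p_t^{\,n-2}\wp(s-t)$ for $n\geq3$.\epf

{\em Remark.} For a strongly nondegenerate skew-symmetric solution of
(\ref{shift}), shift invariance forces $\alpha$ and $\beta$ in Proposition
\ref{pr1} to be constant. In the coordinates $s/\alpha$, $x/\beta$ the above
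argument applies with $\kappa=\alpha/\beta$. So (\ref{irf}) holds for these
solutions too, with $V$ having singular part $\alpha/\hbar+\beta P/z$.

\section{Rational $R$-matrices and the classification}\label{sect5}

We adapt the method of orders of Stolin \cite{St}, used in the associative
setting by Abedin \cite{Ab}. The new features are that $W$ contains the
constants and that the form $B$ is degenerate on $L\cap\gp$. The Planck
constant removes this degeneracy. We need the following uniqueness statement,
cf. \cite{P1}.

\begin{lemma}\label{l4}
Two regular solutions that depend on $s,t$ only through $\hbar$ and have the
same $r(x,y)$ are equal.
\end{lemma}
\pf{Proof} Let their difference be $\hbar^j\delta(x,y)+O(\hbar^{j+1})$ with
$j\geq1$. The terms of order $\hbar^{j-1}$ in (\ref{d1}) give
$\delta_{12}+\delta_{23}+j\delta_{13}=0$. Applying $\tr_3$ at $x_3=0$ shows that
$\delta=u(x)\ox1+1\ox v(y)$ for some $u,v$. Then
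$$(j+1)u_1(x_1)+(u+v)_2(x_2)+(j+1)v_3(x_3)=0\,.$$
So $u$ and $v$ are constant scalars with $(j+2)(u+v)=0$, and $\delta=0$.\epf

\noindent{\bf Linear algebra at infinity.} Equip $A[\ep]=A\oplus\ep A$, where
$\ep^2=0$, with the form
$\langle l+\ep m,l'+\ep m'\rangle=\tr(lm'+ml')$. Let $L\ni1$ be any subalgebra
of $A$ and $B$ any skew-symmetric form on $L$. Put
$B_\hbar(l,l')=B(l,l')+\frac\hbar N\tr(ll')$ and
$$\Gamma_\hbar=\{l+\ep m:\ l\in L,\ \ \tr(ml')=B_\hbar(l,l')
\hbox{ for all }l'\in L\}=(1+\ep\hbar/N)\,\Gamma_0\,.$$
Then $\dim\Gamma_\hbar=N^2$ and $\Gamma_\hbar\perp\Gamma_{-\hbar}$. The space
$\Gamma_0$ is a subalgebra if and only if
$B(l_1l_2,l_3)=B(l_1,l_2l_3)+B(l_2,l_3l_1)$, which is (\ref{cocycle}). In that
case $B(1,\cdot)=0$ and $\Gamma_\hbar\Gamma_\eta\subset\Gamma_{\hbar+\eta}$, so
$U_\hbar U_\eta\subset U_{\hbar+\eta}$.

Consider the polynomials $w(x)$ for which $d^{-1}wd$ is bounded at infinity.
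Their lower left block is zero, their diagonal blocks are constant, and their
upper right block has degree at most one. Write $d^{-1}wd=l+m/x$. The map
$w\mapsto l+\ep m$ identifies these polynomials with the $N^2$-dimensional
space $\Delta=\gp\oplus\ep\gn$, where $\gn=\gp^\perp$ is the upper right block.
We have
\begin{equation}\label{dim}
\dim(\Gamma_\hbar\cap\Delta)={\rm codim}\,(L+\gp)
+\dim\ker\big(B_\hbar|_{L\cap\gp}\big)\,.
\end{equation}
Indeed, the elements of $\Gamma_\hbar\cap\Delta$ with $l=0$ form
$\ep(L+\gp)^\perp$. An element $l\in L\cap\gp$ lifts to
$\Gamma_\hbar\cap\Delta$ exactly when $B_\hbar(l,\cdot)$ extends from $L$ to a
functional on $A$ vanishing on $\gp$, that is, when it vanishes on $L\cap\gp$.

\pf{Proof of Theorem \ref{th4}(i)} The space $L\cap\gp$ is the
$B_\hbar$-orthogonal sum of $\mC1$ and its traceless part. We have
$B_\hbar(1,1)=\hbar$, and $B$ is nondegenerate on the traceless part. So for
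small $\hbar\neq0$, (\ref{dim}) gives $A[\ep]=\Gamma_\hbar\oplus\Delta$. In
particular, $U_\hbar$ contains no nonzero polynomial. The polynomials in $U_0$
are the constant scalars.

The function $d^{-1}\xi d/(x-y)$ is bounded at infinity, and its image in
$A[\ep]$ is affine in $y$. Hence (\ref{ratR}) has a unique solution $w$. The
difference $\mR-P/(x-y)$ is polynomial in $x,y$ and rational in $\hbar$.

{\em Regularity.} For $\xi=1$ the solution is $w=N/\hbar+1/(x-y)$. Now let
$\tr\xi=0$. Then $\tr w$ is a bounded polynomial, so $\tr w=\tr l$ and
$\tr m=0$. Condition (\ref{U}) with $l'=1$ gives $\tr l=0$, so $\tr w=0$. If
$w$ had a pole at $\hbar=0$, its leading coefficient would be a nonzero
traceless polynomial in $U_0$. There is no such polynomial. This proves
(\ref{reg}).

{\em The equation.} Let $w\in U_\hbar$ and $w'\in U_{-\hbar}$ be the solutions
with poles $\xi/(x-y)$ and $\xi'/(x-y')$. Since
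$\Gamma_\hbar\perp\Gamma_{-\hbar}$, the form $\tr(ww')dx$ has no residue at
infinity. Therefore $\tr(\xi w'(y))+\tr(w(y')\xi')=0$, which is (\ref{skew}).

As functions of $x_1$, both sides of (\ref{gen2}) lie in
$U_{s_1-s_3}\ox A\ox A$. Their only finite poles are simple poles at $x_2$ and
$x_3$. On both sides the residues are $\mR_{23}(s_2-s_3)P_{12}$ and
$P_{13}\mR_{32}(s_1-s_2)$. So the difference is a polynomial, and it must be
zero. Thus (\ref{gen2}) holds, and with it (\ref{gen}).

Finally, $a=1/(x-y)$ for this solution. Step 1 of Section \ref{sect3} changes
$a$ only by $N(\theta(x)-\theta(y))$. This must be a function of $x-y$, so it is
linear. Hence $\wp(z)=z^{-2}$.\epf

\pf{Proof of Theorem \ref{th4}(ii)} Let $R$ be in normal form with
$\zeta(z)=1/z$, and let $W$ be its algebra (\ref{W}). Since
$\tr_2r=1/(x-y)$, the functionals $\lambda(f)=\tr f^{(j)}(0)$ with $j\geq1$ show
that $W$ contains the scalars $x^{-2},x^{-3},\dots$

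{\em Step 1: $W=W^\perp$ for the form $\res_{x=0}\tr(ww')$ on $A(K)$.} The
space $W$ is an algebra whose elements have traceless residue, so
$W\subset W^\perp$. Let $v\in W^\perp$. Pairing with $1$ shows that its residue
is traceless. After subtracting an element of $W$ we may assume that $v$ is
holomorphic. Then $\lambda(v)=\res\tr(vw_\lambda)=0$ whenever $\lambda(1)=0$,
so $v\in\mC1$.

{\em Step 2: an invariant lattice.} The elements of $W$ with a pole of order at
most $n\geq1$ form a space of dimension $nN^2$. If $v_1,\dots,v_e\in W$ are
linearly independent over $\mC(x)$, then the elements $x^{-j}v_i\in W$ with
$j\geq2$ are independent over $\mC$. Comparing growth rates gives $e\leq N^2$.
Since $W$ spans $A(K)$, we get $\mC(x)W\ox_{\mC(x)}K=A(K)$. So $\mC(x)W$ is
central simple over $\mC(x)$. By Tsen's theorem it is isomorphic to
${\rm Mat}(N,\mC(x))$. By the Skolem-Noether theorem it equals
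$h\,{\rm Mat}(N,\mC(x))\,h^{-1}$ for some $h\in{\rm GL}(N,K)$.

As a $\mC[x^{-2}]$-module, $W$ is generated by its elements with a pole of
order at most $3$. Hence $M=\mC[x^{-1}]\,Wh\,\mC^N\subset h\,\mC(x)^N$ is a
finitely generated torsion-free $\mC[x^{-1}]$-module of rank $N$. So
$M=h'\,\mC[x^{-1}]^N$ for some $h'\in{\rm GL}(N,K)$, and $WM\subset M$. By the
Birkhoff factorization theorem,
$$h'=\Phi^{-1}d\,h_-\,,\qquad\Phi\in{\rm GL}(N,\mO)\,,\quad
d={\rm diag}(x^{n_1},\dots,x^{n_N})\,,\quad h_-\in{\rm GL}(N,\mC[x^{-1}])\,,$$
with $n_1\geq\dots\geq n_N$. The gauge transformation $\Phi(x)$ preserves
$\tr_2r$ and replaces $W$ by $W'=\Phi W\Phi^{-1}$. This algebra is contained in
$\Omega=d\,A[x^{-1}]\,d^{-1}$. Since $\Omega^\perp=x^{-2}\Omega$, Step 1 gives
\begin{equation}\label{sandwich}
x^{-2}\Omega\subset W'\subset\Omega\,.
\end{equation}
If $n_i-n_j\geq2$, then $E_{ij}\in x^{-2}\Omega$, contrary to (\ref{WO}). So,
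after dividing by a power of $x$, we have $d={\rm diag}(x\,1_k,1_{N-k})$ with
$0\leq k<N$.

{\em Step 3: the triple.} Identify $\Omega/x^{-2}\Omega$ with $A[\ep]$ by
$w\mapsto d^{-1}wd$ and $\ep=x^{-1}$. The image $\Gamma$ of $W'$ is a unital
subalgebra with $\Gamma=\Gamma^\perp$. Let $L$ be its image modulo $\ep$. Then
$\Gamma\cap\ep A=\ep L^\perp$. So the rule $B(l,l')=\tr(ml')$, where
$l+\ep m\in\Gamma$, defines a skew-symmetric form on $L$, and
$\Gamma=\Gamma_0$. It satisfies (\ref{cocycle}) because $\Gamma$ is an algebra.
By (\ref{WO}), $\Gamma_0\cap\Delta=\mC1$. Since $1$ lies in the kernel of $B$,
(\ref{dim}) shows that $(k,L,B)$ is admissible.

{\em Step 4: $R^\Phi=\mR$.} By (\ref{sandwich}), $W'$ consists of all Laurent
polynomials in $U_0$. Let $\lambda(1)=0$. The function
$({\rm id}\ox\lambda)\mR(\hbar;x,\cdot)$ is a Laurent polynomial in $U_\hbar$.
Its limit at $\hbar=0$ therefore lies in $W'$. This limit has the same
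principal part as the element $w_\lambda$ built from $R^\Phi$. It also has the
same trace, because $\tr_1r=1/(x-y)$ for both solutions. By (\ref{WO}) the two
elements coincide. For $\lambda(f)=\tr f(0)$ both solutions give
$w_\lambda=1/x$. So they have the same $r$, and $R^\Phi=\mR$ by Lemma \ref{l4}.

{\em Step 5: the normal form is polynomial.} We may multiply $\Phi(x)$ by a
scalar function so that $\det\Phi=1$. By the dual of (\ref{aphi}),
$N\Phi'\Phi^{-1}$ is the traceless part of $a^\vee$ for $\mR$. This is a
polynomial in $x$, so $\Phi$ and $\Phi^{-1}$ are entire. Put
$Q=R^\hbar(z)-1/\hbar-P/z$. The formula
$$R^\hbar(z)=\Phi_1^{-1}(z)\Phi_2^{-1}(0)\,\mR(\hbar;z,0)\,\Phi_1(z)\Phi_2(0)$$
shows that $Q$ is entire in $z$ and rational of bounded degree in $\hbar$. By
(\ref{normal}), $R^\vee$ is also in normal form with $\zeta(z)=1/z$. So the same
holds with $\hbar$ and $z$ interchanged. Thus $Q$ is a polynomial of bounded
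degree in each variable, hence a polynomial.\epf

\pf{Proof of Theorem \ref{th4}(iii)} Let $R$ be in normal form. A bar denotes
the projection to ${\rm sl}_N\ox{\rm sl}_N$. Apply $\tr_1$ to (\ref{class}) and
project the spaces $2,3$ to ${\rm sl}_N$. Since $r=\bar r+\zeta/N$, we get
$$\tr_1(\bar r_{12}\bar r_{13})
=\big(\zeta(z_{12})-\zeta(z_{13})\big)\bar r_{23}+N\bar\rho_{23}\,.$$
The limit $z_3\to z_2$ gives
$\tr_1\big(\bar r_{12}(z)\bar r_{13}(z)\big)=\wp(z)\bar P_{23}+N\bar\rho_{23}(0)$.
If $\wp(z)\neq z^{-2}$, then $\wp$ has a nonzero pole. So does the meromorphic
continuation of $\bar r$. The claim now follows from the results quoted in
Appendix \ref{known}.\epf

\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Elliptic and trigonometric $R$-matrices}\label{known}

Let $\phi(z,u)=\vartheta'(0)\vartheta(z+u)/(\vartheta(z)\vartheta(u))$, where
$\vartheta$ is the odd theta function with modulus $\tau$. Let $n$ be coprime
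to $N$. Let $\mathcal Q={\rm diag}(e^{2\pi\imath nj/N})_{j=1}^N$, let $\Lambda$
be the cyclic shift matrix, and put $T_a=\mathcal Q^{a_1}\Lambda^{a_2}$. The
Baxter-Belavin matrices are
\begin{equation}\label{ell}
V^\hbar(z)=\frac1N\sum_{a\in\mZ_N\times\mZ_N}e^{2\pi\imath a_2z/N}\,
\phi\Big(z,\frac{\hbar+a_1+a_2\tau}N\Big)\,T_a\ox T_a^{-1}\,.
\end{equation}
Let $C_1,C_2$ be transitive permutations of $\{1,\dots,N\}$. Let $J$ be a proper
subset such that $C_1C_2i=C_2C_1i$ for $i\in J$. Given $i,k,m$, write
$j=C_2^mi$, $i'=C_1^ki$ and $j'=C_1^kj$. The trigonometric matrices of
\cite{P2}, in the form given in \cite{LP}, are
\begin{equation}\label{trig}
\begin{aligned}
V^\hbar(z)={}&\sum_i\frac{E_{ii}\ox E_{ii}}{1-e^{-z}}
+\sum_{i,\ 0\leq k<N}\frac{e^{k\hbar/N}}{e^\hbar-1}\,E_{i'i'}\ox E_{ii}
+\sum_{i,\ 0<m<N}\frac{e^{mz/N}}{e^z-1}\,E_{ij}\ox E_{ji}\\
&+\sum\Big(e^{-(k\hbar+mz)/N}E_{ji}\ox E_{i'j'}
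-e^{(k\hbar+mz)/N}E_{i'j'}\ox E_{ji}\Big)\,.
\end{aligned}
\end{equation}
The last sum is over $k,m>0$ and those $i$ for which $C_1^pC_2^qi\in J$
whenever $0\leq p<k$ and $0\leq q<m$.

We use the following published results. Let $R$ be a skew-symmetric regular
solution of (\ref{aybe}). Then $\bar r$ is a nondegenerate solution of the
classical Yang-Baxter equation \cite[Theorem 1.4]{P2}. It extends
meromorphically to $\mC$, and its poles form a discrete subgroup \cite{BD1}. If
this subgroup has rank two, $R$ is equivalent to $cV^{c\hbar}(cz)$ with $V$ as
in (\ref{ell}) \cite{BD1,P1,P2}. If it has rank one, the same holds with $V$ as
in (\ref{trig}) \cite[Theorem 0.1]{P2}. The equivalences in these results are
transformations (\ref{gauge}) with $\Phi=C\exp(\lambda sx+sX+xY)$, where
$\lambda\in\mC$ and $X,Y$ are commuting infinitesimal symmetries of $V$. The
scale factors of $\hbar$ and $z$ agree because of (\ref{reg}).

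\subsection{Poles of strongly nondegenerate solutions}

For solutions depending only on differences, the corresponding statements are
in \cite[Section 1]{P2} and \cite{LP}. The method goes back to \cite{BD1}.

\pf{Proof of Proposition \ref{pr1}} The proof that $R^\vee$ solves (\ref{gen})
used only (\ref{gen}) and (\ref{skew}). So $R^\vee$ satisfies the same
assumptions as $R$.

{\em Step 1: $R$ has poles along $s=t$ and $x=y$.} By duality it suffices to
treat $s=t$. Suppose that there is no pole, and fix generic $s,t$ and generic
points $x_a$. To a tensor $Z=\sum u_i\ox v_i$ attach the operator
$X\mapsto\sum u_iXv_i=\tr_2(ZPX_2)$. It is invertible exactly when $ZP$ is
nondegenerate. Let $S_{ab}$ and $T_{ab}$ be the operators attached to
$R(s,t;x_a,x_b)$ and $R(t,t;x_a,x_b)$. Then $S_{ab}$ is invertible. Equation
(\ref{gen}) at $s_2=s_3=t$ reads
\begin{equation}\label{RB}
S_{12}(X)S_{23}(Y)=S_{13}\big(T_{12}(X)Y+XT_{23}(Y)\big)\,.
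\end{equation}
In particular $T\not\equiv0$. The same identity holds with $T$ in place of $S$.
Hence the operators $\psi_{ab}=T_{ab}S_{ab}^{-1}$ satisfy
$\psi_{13}(XY)=\psi_{12}(X)\psi_{23}(Y)$.

If $\psi_{12}(X)=0$ for some $X\neq0$, then $\psi_{03}$ vanishes on the ideal
generated by $X$, which is $A$. This is impossible, so the $\psi_{ab}$ are
invertible. Taking $X=1$ or $Y=1$ shows that the matrices $\psi_{ab}(1)$ are
invertible and that
$\psi_{12}(XY)=\psi_{12}(X)\psi_{12}(1)^{-1}\psi_{12}(Y)$. Automorphisms of $A$
are inner, so $\psi_{12}(X)=uXv$ with invertible $u,v$. Thus $R(t,t;x_1,x_2)$
has the same rank $N^2$ as $R(s,t;x_1,x_2)$.

On the other hand, (\ref{RB}) for $T$ shows that $\delta_{ab}=T_{ab}^{-1}$
satisfies $\delta_{13}(XY)=\delta_{12}(X)Y+X\delta_{23}(Y)$. Eliminate
$\delta_{13}$ and $\delta_{23}$ by taking $X=1$ and $Y=1$. We find that
$X\mapsto\delta_{12}(X)-\delta_{12}(1)X$ is a derivation of $A$. It is inner, so
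$\delta_{12}(X)=u'X+Xv'$. The inverse $T_{12}$ is a polynomial in
$\delta_{12}$. Hence $R(t,t;x_1,x_2)\in\mC[u']\ox\mC[v']$ has rank at most
$N<N^2$, a contradiction.

{\em Step 2: the residues.} Write
$$R=\Theta(s,t;y)(x-y)^{-j}+\Theta'(s,t;y)(x-y)^{1-j}+\dots\,,\qquad
\Theta\neq0\,,\quad j\geq1\,.$$
The leading term of (\ref{gen}) at $x_1=x_2$ is
$\Theta_{12}(s_1,s_2)R_{23}(s_1,s_3)=R_{13}(s_1,s_3)\Theta_{12}(s_3,s_2)$.
Contract the third space with an arbitrary functional. By nondegeneracy,
$\Theta(s_1,s_2)(1\ox X)=(X\ox1)\Theta(s_3,s_2)$ for all $X\in A$. So
$\Theta=\beta(t,y)P$, and by (\ref{skew}) $\beta$ does not depend on $t$.

If $j\geq2$, the next term at $x_1=x_2$ is
$$\Theta'_{12}(s_1,s_2)R_{23}(s_1,s_3)-R_{13}(s_1,s_3)\Theta'_{12}(s_3,s_2)
=\beta\,\p_{x_1}R_{13}(s_1,s_3)\,P_{12}\,.$$
At $x_3=x_2$ the right side has a pole of order $j+1$ and the left side has one
of order at most $j$. So $j=1$. Dually, the pole along $s=t$ is simple with a
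scalar residue $\alpha(t)$.

{\em Step 3: no other poles.} Suppose that another irreducible component $Z$ of
the polar divisor contains the surface $\Sigma=\{s=t,\ x=y\}$. If $Z$ were a
cylinder in one of the four coordinate directions, it would contain one of the
hyperplanes $s=t$, $x=y$. So every projection of $Z$ that forgets one
coordinate has generic rank three.

Take a generic point $(s_1,s_2;x_1,x_2)\in Z$ and generic $s_3,x_3$. There the
five factors in (\ref{gen}) other than $R_{12}(s_1,s_2)$ are holomorphic, and
$R_{23}(s_1,s_3)$ is nondegenerate. Contract the third space with the
holomorphic functional that turns $R_{23}(s_1,s_3)$ into $1$. It follows that
$R_{12}(s_1,s_2)$ is holomorphic at this point, a contradiction.

Hence near a generic point of $\Sigma$ the function
$$(s-t)(x-y)R-\alpha(t)(x-y)-\beta(y)(s-t)P$$
is holomorphic. It vanishes on both hyperplanes, so it is divisible by
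$(s-t)(x-y)$.\epf

\end{document}
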